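\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{Theorem*}{Theorem}
\newtheorem*{Corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}

\title{Subpolygons in Conway-Coxeter friezes of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

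\begin{document}

\begin{abstract}
A Conway-Coxeter frieze of rank $k$ is obtained by setting a cluster of Pl\"ucker coordinates of a Grassmannian $\Gr(k,N)$ equal to $1$. Cuntz and Holm characterized the subpolygons of these friezes for $k=2$, and Cuntz extended their criterion to the larger class of all positive integral $\SL_k$-friezes. We prove that, in every rank, this criterion characterizes the subpolygons of Conway-Coxeter friezes up to finitely many exceptions among the multiples of any given frieze with coefficients. We show that exceptions occur for all $k\ge3$, even with arbitrarily large content, and that they can be recognized by a finite search. For $k=2$ we determine the exact number of minimal extensions.
\end{abstract}

\maketitle

\section{Introduction}

Conway and Coxeter \cite{CC} proved that frieze patterns of positive integers correspond to triangulated polygons. One labels the sides of the polygon and the diagonals of a triangulation by $1$, and the Ptolemy relations determine all other labels. The labels on a subpolygon form a frieze with coefficients. Cuntz, Holm and J{\o}rgensen \cite{CHJ} found the triangles which arise in this way, and Cuntz and Holm \cite{CH} gave an arithmetic criterion for subpolygons of any size.

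The Ptolemy relations are the Pl\"ucker relations of $\Gr(2,n)$, so the same question can be asked for $\Gr(k,n)$. Now the $k$-subsets $I$ of the vertices carry positive integer labels $c_I$, and there are three classes of friezes to consider. In an \emph{integral} frieze, all sets of $k$ consecutive vertices have label $1$. In a \emph{unitary} frieze, a whole cluster has value $1$. In a \emph{Conway-Coxeter} frieze, this cluster consists of Pl\"ucker coordinates, which is the direct analogue of a triangulation. The three classes coincide for $k=2$, but already $\Gr(3,6)$ has an integral frieze which is not unitary, see \cite{BFGST}.

Cuntz \cite{Cu} settled the question for the widest class. Let $\eps$ be the content of a frieze with coefficients, that is, the greatest common divisor of its labels. The frieze is a subpolygon of an integral frieze if and only if the following conditions hold.
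\begin{enumerate}
\item For every vertex $i$ we have $\gcd\{c_I\mid i\in I\}=\eps$.
\item For no prime $p\mid\eps$ are there $(p^k-1)/(p-1)$ vertices any two of which lie in a common $I$ with $\nu_p(c_I)=\nu_p(\eps)$.
\end{enumerate}
For $k=2$ this recovers the theorem of \cite{CH}. For $k\ge3$ it does not say whether the surrounding frieze can be chosen to come from a cluster. Our main result gives an extension in the narrowest of the three classes.

\begin{Theorem*}
Let $\cC$ be a frieze with coefficients of rank $k\ge2$. There is a number $\lambda_0$ such that, for every integer $\lambda\ge\lambda_0$, the multiple $\lambda\cC$ is a subpolygon of a Conway-Coxeter frieze of rank $k$ if and only if it satisfies {\rm(1)} and {\rm(2)}. For $k=2$ one can take $\lambda_0=1$.
\end{Theorem*}

Condition (1) is invariant under scaling, and (2) concerns only primes smaller than the number of vertices. This gives the following consequence.

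\begin{Corollary*}
Some multiple of $\cC$ is a subpolygon of a Conway-Coxeter frieze if and only if $\cC$ satisfies {\rm(1)}.
\end{Corollary*}

One would like to take $\lambda_0=1$ in every rank. This is impossible: for $k\ge3$ the criterion has exceptions on every polygon with more than $k$ vertices, even if all unitary friezes are allowed. Moreover $\lambda_0$ cannot be bounded in terms of $k$ and the number of vertices (Theorem \ref{thm:exc}). We do not obtain a closed description of the exceptions, but we reduce each case to a finite search (Theorem \ref{thm:finite}). For $k=2$ we sharpen the theorem of \cite{CH} to a product formula for the number of minimal extensions (Theorem \ref{thm:count}).

The results are stated in Section \ref{sec:results}, and the main theorem is proved in Section \ref{sec:proof}. The proof is constructive, although we do not estimate $\lambda_0$. Section \ref{sec:exc} treats the exceptions, and Section \ref{sec:two} contains the rank two formula and an example.

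\section{Friezes with coefficients of rank $k$}

We first fix the terminology and state the results on cluster algebras that we use.

\begin{Definition}
Let $n\ge k\ge2$. A \emph{frieze with coefficients of rank $k$} on an $n$-gon is a family $\cC=(c_I)$ of positive integers, indexed by the $k$-subsets of $\{1,\dots,n\}$, which are the maximal minors of a rational $k\times n$ matrix. A \emph{subpolygon} is the restriction to a subset of the vertices.
\end{Definition}

The columns of a $k\times N$ matrix are read cyclically by the rule $w_{t+N}=(-1)^{k-1}w_t$. Rotation then preserves positivity of the maximal minors.

Two $k$-sets $I,J$ are \emph{weakly separated} if no chord with ends in $I\setminus J$ crosses a chord with ends in $J\setminus I$. By a \emph{triangulation} we mean a maximal collection of pairwise weakly separated $k$-sets.

\begin{Theorem}[\cite{Sc,OPS}]\label{thm:OPS}
The homogeneous coordinate ring of $\Gr(k,N)$ is a cluster algebra whose extended exchange matrices have full rank. The Pl\"ucker coordinates $p_I$ are cluster variables, the cyclic intervals being frozen, and every triangulation $\cT$ is a cluster.

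Choose points $\pi_1,\dots,\pi_N$ in convex position, in this order, and draw $I\in\cT$ at $\sum_{i\in I}\pi_i$. The members of $\cT$ containing a given $(k-1)$-set span a white cell, and those contained in a given $(k+1)$-set span a black cell. These cells tile the polygon whose vertices are the cyclic intervals, and the arrows of the quiver of $\cT$ are edges of the tiling.
\end{Theorem}

We count the frozen variables as members of every cluster. Two cluster variables are \emph{compatible} if they lie in a common cluster.

\begin{Theorem}\label{thm:CL}
Let $f$ be a cluster variable and $\mathbf t$ a cluster.
\begin{enumerate}
\item[(a)] {\rm(\cite{LS})} $f$ is a Laurent polynomial in $\mathbf t$ with nonnegative integer coefficients.
\item[(b)] {\rm(\cite{CL})} Every member of $\mathbf t$ incompatible with $f$ occurs in the denominator of $f$.
\item[(c)] {\rm(\cite{CL})} Pairwise compatible variables lie in a common cluster. The clusters containing them are connected by mutations which keep these variables.
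\end{enumerate}
\end{Theorem}

\begin{Definition}
A frieze with coefficients is an \emph{integral frieze} if it has value $1$ on the frozen variables, a \emph{unitary frieze} if it has value $1$ on a cluster, and a \emph{Conway-Coxeter frieze} if it has value $1$ on a triangulation.
\end{Definition}

Every triangulation defines a Conway-Coxeter frieze, by Theorem \ref{thm:CL}(a). These are called geometric friezes in \cite{McM}.

As in \cite{Cu}, we work with vectors rather than labels. Represent $\cC$ by a matrix, and pass to an oriented basis of the lattice generated by its columns. This gives vectors $x_1,\dots,x_n$ generating $\ZZ^k$ whose maximal minors are $c_I/\eps$. We call $X=(x_1,\dots,x_n)$ the \emph{reduced representation} of $\cC$. It is unique up to $\SL_k(\ZZ)$.

Since $X$ has rank $k$ modulo every prime, Condition (1) says that all $x_i$ are primitive. In that case let $r_p$ be the number of points of $\PP^{k-1}(\FF_p)$ represented by the $x_i$, and call $p$ \emph{full} if all points are represented. Condition (2) says that no full prime divides $\eps$.

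\begin{Lemma}\label{lem:approx}
Let $k\ge2$ and $Q\ge1$, and let $U\subseteq\RR^k$ be a nonempty open cone.
\begin{enumerate}
\item[(a)] Let $\gamma_1,\dots,\gamma_k$ be a basis of $\ZZ^k$ and $j<k$. There are automorphisms $A\equiv\mathrm{id}\pmod Q$ of $\ZZ^k$ which fix $\gamma_1,\dots,\gamma_{j-1}$ and for which $A\gamma_j$ is an arbitrarily long vector in $U$.
\item[(b)] A vector which is nonzero modulo each prime divisor of $Q$ is congruent modulo $Q$ to a primitive vector in $U$.
\item[(c)] If a matrix has positive maximal minors, then the columns which can be appended at either end without destroying this property form a nonempty open cone.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Choose an integer vector $u\in U$ outside the span of $\gamma_1,\dots,\gamma_j$. Choose an integer form $\varphi$ which vanishes on $\gamma_1,\dots,\gamma_{j-1},u$ and is positive on $\gamma_j$. Take $A(x)=x+tQ\varphi(x)u$ with $t$ large.

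(b) The residue class contains a primitive vector, to which we apply (a).

(c) For small $\eta>0$ one can append $\sum_{s=0}^{k-1}(-\eta)^sx_{n-s}$ on the right, since the lowest nonzero term of each new minor is positive. The left end is symmetric.
\end{proof}

\section{$n$-gons in Conway-Coxeter friezes of rank $k$}\label{sec:results}

The main result is the following. The equivalence of (c) and (d), for all $\lambda$, is due to Cuntz \cite{Cu}. What is new is that (d) implies (a) and (b).

\begin{Theorem}\label{thm:main}
Let $\cC$ be a frieze with coefficients of rank $k\ge2$. There is a number $\lambda_0$, equal to $1$ if $k=2$, such that the following are equivalent for every integer $\lambda\ge\lambda_0$.
\begin{enumerate}
\item[(a)] $\lambda\cC$ is a subpolygon of a Conway-Coxeter frieze.
\item[(b)] $\lambda\cC$ is a subpolygon of a unitary frieze.
\item[(c)] $\lambda\cC$ is a subpolygon of an integral frieze.
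\item[(d)] $\lambda\cC$ satisfies {\rm(1)} and {\rm(2)}.
\end{enumerate}
\end{Theorem}

In particular there are no further congruence obstructions. If $\cC$ satisfies (1) and (2), then for any $Q$ and all large $\lambda\equiv1\pmod{n!\,Q}$ the frieze $\lambda\cC\equiv\cC\pmod Q$ is a subpolygon of a Conway-Coxeter frieze. Nevertheless the threshold is needed.

\begin{Theorem}\label{thm:exc}
Let $k\ge3$. There are friezes with coefficients of rank $k$ which satisfy {\rm(1)} and {\rm(2)}, of each of the following kinds:
\begin{enumerate}
\item[(a)] for every $n>k$, one on an $n$-gon which is not a subpolygon of a unitary frieze;
\item[(b)] for every prime $p$, one of content $p$ which is not a subpolygon of a unitary frieze;
\item[(c)] for every $\lambda\ge1$, one of content $\lambda$ on an $8k^2$-gon which is not a subpolygon of a Conway-Coxeter frieze.
\end{enumerate}
\end{Theorem}

\begin{Example}
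Give all $k$-subsets of a $(k+1)$-gon the label $\lambda$. For $k=2$ this triangle occurs in a Conway-Coxeter frieze exactly when $\lambda$ is odd. For $k\ge3$ no prime is full, so it occurs for all large $\lambda$. We shall see that it occurs in no unitary frieze for $\lambda=2$.
\end{Example}

\begin{Remark}
For $n=k$ there is a single label, and every positive integer occurs. Indeed, fix $k-2$ consecutive vertices, add them to each edge of a triangulated polygon on the other vertices, and extend to a triangulation. The resulting frieze contains the labels of a classical Conway-Coxeter frieze. So the criterion holds without exceptions precisely when $k=2$ or $n=k$. We do not know whether (c) remains true for unitary friezes on a polygon of fixed size.
\end{Remark}

The remaining cases can be decided by the next theorem, because a polygon has only finitely many triangulations.

\begin{Theorem}\label{thm:finite}
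Let $\mathcal D$ be any triangulation of the $n$-gon. If $\cC$ is a subpolygon of a Conway-Coxeter frieze, then it is a subpolygon of one with at most $n+3k\sum_{I\in\mathcal D}(c_I-1)$ vertices.
\end{Theorem}

\section{Proof of the main result}\label{sec:proof}

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) of Theorem \ref{thm:main} are clear. We prove (c)$\Rightarrow$(d) and (d)$\Rightarrow$(a) in turn.

\subsection{Necessity}

We recall the argument of \cite{Cu} in the form needed later.

\begin{Lemma}\label{lem:nec}
Let $\cC$ be a subpolygon of an integral frieze $\cE$. The corresponding columns of the reduced representation of $\cE$ are $hx_1,\dots,hx_n$, where $h$ is an integer matrix of determinant $\eps$. Modulo any prime, no $x_i$ lies in the kernel of $h$. In particular $\cC$ satisfies {\rm(1)} and {\rm(2)}.
\end{Lemma}

\begin{proof}
The two matrices have proportional minors, so they differ by a rational matrix $h$ of determinant $\eps$. It is integral because the $x_i$ generate $\ZZ^k$. Each $hx_i$ occurs in a minor equal to $1$ and is therefore primitive.
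\end{proof}

\subsection{Sufficiency}

The case $k=2$ is the theorem of \cite{CH}, and it also follows from Theorem \ref{thm:count}. So let $k\ge3$. We may assume that $\cC$ has content $1$ and that all $x_i$ are primitive. We must treat all large $\lambda$ without full prime divisors.

The idea is to construct the dual of the desired frieze. This is a sequence of linear forms in which, for each $l$, some $k-1$ consecutive forms vanish at $x_l$. We build it by iterated summation, adding one coordinate at a time. The following class of matrices ensures that the result comes from a triangulation.

\begin{Definition}
A \emph{network matrix} is a matrix obtained from the $1\times1$ matrix $(1)$ by the following operations.
\begin{enumerate}
\item[(N1)] Insert a zero column.
\item[(N2)] Replace $W$ by $\left(\begin{smallmatrix}1&0\\0&W\end{smallmatrix}\right)$.
\item[(N3)] Add a column $w$ to a cyclically adjacent column $w'$. This is allowed if some interval of columns, possibly empty, directly on the other side of $w'$ has a span which contains $w'$ but not $w$.
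\end{enumerate}
\end{Definition}

\begin{Theorem}[\cite{Po,La,Ka,MS}]\label{thm:net}
Let $W=(w_1,\dots,w_N)$ be a network matrix with $k$ rows.
\begin{enumerate}
\item[(a)] The maximal minors of $W$ are nonnegative. An operation {\rm(N3)} decreases none of them and raises the dimension of the positroid cell of $W$ by one.
\item[(b)] Suppose that any $k$ cyclically consecutive columns are independent. Define $v_t$ by $\langle w_t,v_t\rangle=1$ and $\langle w_{t+s},v_t\rangle=0$ for $0<s<k$. Then the maximal minors of $(v_1,\dots,v_N)$ form a Conway-Coxeter frieze.
\end{enumerate}
\end{Theorem}

In the language of these sources, (N1) and (N2) add a lollipop to a plabic graph, and (N3) adds a bridge of weight $1$ \cite[Section 7]{La}. The proviso in (N3) is the condition $f(t)>f(t+1)$ on the bounded affine permutation, or its mirror image, under which the graph stays reduced \cite[Section 2]{Ka}. So the minors of $W$ count the matchings of a reduced plabic graph. In (b) its face labels form a triangulation \cite{OPS}, and $(v_t)$ is the right twist of $W$. By \cite[Theorem 7.1]{MS} the face minors of the twist are Laurent monomials in the edge weights, and here all weights are $1$.

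\begin{Lemma}\label{lem:refine}
Let $w_1,\dots,w_r$ be consecutive, linearly independent columns of a network matrix. Replacing them by
\[ w_1,\ w_1+w_2,\ \dots,\ w_{r-1}+w_r,\ w_r \]
gives a network matrix. In particular, a nonzero column may be repeated.
\end{Lemma}

\begin{proof}
Insert a zero column after $w_r$ and add $w_r$ to it. Then add $w_{s-1}$ to $w_s$ for $s=r,\dots,2$. At step $s$ the next $r-s+1$ columns span $\langle w_s,\dots,w_r\rangle$, so (N3) applies.
\end{proof}

We call this operation \emph{refinement}.

\begin{Lemma}\label{lem:complete}
In a network matrix with $k$ rows, mark some disjoint intervals of linearly independent columns. Suppose that the columns between any two cyclically successive marked intervals have rank $k$. Then operations {\rm(N3)} which change no marked column lead to a matrix as in Theorem \ref{thm:net}{\rm(b)}.
\end{Lemma}

\begin{proof}
Suppose that some $k$ consecutive columns are dependent. Among the dependent intervals of smallest rank choose one, $[i,j]$, which is maximal under inclusion. Its rank is less than $k$. Minimality of the rank gives $w_i\in\langle w_{i+1},\dots,w_j\rangle$ and $w_j\in\langle w_i,\dots,w_{j-1}\rangle$. By maximality, $w_{i-1}$ and $w_{j+1}$ lie outside the span of the interval. So we may add $w_{i-1}$ to $w_i$, and we may add $w_{j+1}$ to $w_j$.

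The columns $i$ and $j$ are not both marked, since otherwise $[i,j]$ would be independent or of rank $k$. Hence one of the two operations changes no marked column. By Theorem \ref{thm:net}(a) it preserves the hypotheses, and the process terminates.
\end{proof}

\begin{Definition}
Let $\rho_1,\dots,\rho_j$ be linearly independent integer forms on $\ZZ^k$, and let $\Lambda_j$ be the group they generate. A \emph{scheme of level $j$} is a sequence of nonzero forms in $\Lambda_j$, divided into segments
\[ G_0,\ H_1,\ G_1,\ \dots,\ H_n,\ G_n, \]
with the following properties.
\begin{enumerate}
\item[(i)] Written as columns in the basis $(\rho_j,\dots,\rho_1)$, the forms give a network matrix.
\item[(ii)] Each $G_l$ generates $\Lambda_j$.
\item[(iii)] Each $H_l$ consists of $j$ independent forms. Their values at $x_l$ are $(-1)^{j-1}z_1,\dots,-z_{j-1},z_j$ with all $z_r>0$.
\end{enumerate}
We call $(z_1,\dots,z_j)$ the \emph{profile} of $H_l$, and we write $a_l$ for the first form of $G_l$.
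\end{Definition}

To pass from one level to the next we need to control the directions of the $a_l$. By Lemma \ref{lem:approx}(c), extend $X$ to a matrix
\[ (x_{2-k},\dots,x_0,\ x_1,\dots,x_n,\ y_2,\dots,y_k) \]
with positive maximal minors. For $1\le j\le k$ and $0\le l\le n$ put
\[ \alpha^j_l(x)=\det(x,\ x_{l-j+2},\dots,x_l,\ y_{j+1},\dots,y_k). \]
This form has sign $(-1)^{j-1}$ at $x_i$ for $i>l$, and at $y_j$ if $j\ge2$. Evaluating at $x_1,y_2,\dots,y_k$ shows that $\alpha^1_0,\dots,\alpha^k_0$ are independent. For $j<k$ and $l\ge1$ we have the recursion of Neville elimination,
\begin{equation}\label{eq:neville}
\alpha^{j+1}_{l-1}+\tau\,\alpha^j_{l-1}\in\RR_{>0}\,\alpha^{j+1}_l,
\qquad\text{where }\ \tau=-\frac{\alpha^{j+1}_{l-1}(x_l)}{\alpha^j_{l-1}(x_l)}>0 .
\end{equation}
Indeed, both sides vanish at $x_{l-j+1},\dots,x_l,y_{j+2},\dots,y_k$ and have the same sign at $y_{j+1}$.

A scheme of level $j$ is \emph{$\delta$-accurate} if the angle between $a_l$ and $\alpha^j_l$ is less than $\delta$ for $0\le l<n$.

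\begin{Lemma}\label{lem:lift}
For $j<k$ and $\delta'>0$ there is $\delta>0$ with the following property. Take a $\delta$-accurate scheme of level $j$ whose profiles are strictly increasing. Let $\rho$ be an integer form, independent of $\rho_1,\dots,\rho_j$, at an angle less than $\delta$ to $\alpha^{j+1}_0$, and sufficiently long in terms of the scheme. For each $l$ choose an integer $b_l$ with
\[ 0<b_l<z_1,\qquad b_l\equiv(-1)^j\rho(x_l)\pmod{d_l}, \]
where $z$ is the profile of $H_l$ and $d_l=\gcd(\rho_1(x_l),\dots,\rho_j(x_l))$. Then there is a $\delta'$-accurate scheme of level $j+1$ with $\rho_{j+1}=\rho$, whose $l$-th profile $\zeta$ is given by
\begin{equation}\label{eq:profile}
\zeta_1=b_l,\qquad \zeta_{r+1}=z_r-\zeta_r\quad(1\le r\le j).
\end{equation}
\end{Lemma}

\begin{proof}
Repeat each form in $G_0,\dots,G_{n-1}$ with a multiplicity of at least $3$, to be chosen below. Put $\rho$ in front by (N2). Going from left to right, add each column to the next, up to the end of $H_n$. This is allowed: the columns to the right of the one being changed span $\Lambda_j\otimes\QQ$, because they include $G_n$, and the column being added lies outside this space. Finally repeat the last sum once. We obtain a network matrix which consists of partial sums starting at $\rho$, followed by $G_n$.

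Let $H_l'$ consist of the $j+1$ partial sums from the one just before $H_l$ to the one ending with $H_l$. These forms are independent. The remaining columns form the segments $G'_l$. For $l<n$ each form of $G_l$ is a difference of two forms of $G'_l$, because of its multiplicity, and $G'_n$ contains $G_n$. Each $G'_l$ also contains an element of $\rho+\Lambda_j$. Thus (ii) holds.

Let $\beta_0=\rho$, and let $\beta_l$ be the last form of $H'_l$. We choose the multiplicities $m_w$ in $G_{l-1}$ successively for $l=1,\dots,n$, so that the first form of $H_l'$ satisfies
\begin{equation}\label{eq:hit}
\beta_{l-1}(x_l)+\sum_{w\in G_{l-1}}m_w\,w(x_l)=(-1)^jb_l .
\end{equation}
Then the profile is \eqref{eq:profile}, and its entries are positive since $b_l<z_1<z_2<\cdots$.

By (ii) the numbers $w(x_l)$ generate $d_l\ZZ$, which contains $(-1)^jb_l-\beta_{l-1}(x_l)$. For small $\delta$ we have $a_{l-1}(x_l)\ne0$. So \eqref{eq:hit} has an integer solution in which all multiplicities, except the multiplicity $M_l$ of the first form $a_{l-1}$, lie between $3$ and $|a_{l-1}(x_l)|+2$. It follows that
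\[ M_l=-\frac{\beta_{l-1}(x_l)}{a_{l-1}(x_l)}+O(1),\qquad
\beta_l=\beta_{l-1}-\frac{\beta_{l-1}(x_l)}{a_{l-1}(x_l)}\,a_{l-1}+O(1), \]
with constants depending only on the given scheme.

Without the error term, the second recursion is linear in $\beta_{l-1}$ and depends continuously on the direction of $a_{l-1}$. Compare it with \eqref{eq:neville}. If $\delta$ is small enough, independently of the scheme, it produces forms within an angle $\delta'/2$ of the $\alpha^{j+1}_l$. Their lengths and the positive coefficients of the $a_{l-1}$ grow proportionally to $|\rho|$. For long $\rho$ the bounded errors are therefore negligible, and $M_l\ge3$. The first form of $G'_l$ is $\beta_l+O(1)$ for $l<n$, so the new scheme is $\delta'$-accurate.
\end{proof}

At level $k$ a Euclidean algorithm produces the forms vanishing at $x_l$.

\begin{Lemma}\label{lem:euclid}
Suppose that $H_l$, in a scheme of level $k$, has a profile with $\gcd(z_1,z_2)=1$ and $z_{r+1}>z_r^2$ for $2\le r<k$. Then refinements inside $H_l$ produce $k$ consecutive independent forms whose values at $x_l$ are $(-1)^{k-1},0,\dots,0$.
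\end{Lemma}

\begin{proof}
We follow a window of $k$ consecutive independent forms, initially $H_l$, under two kinds of moves.
\begin{itemize}
\item Move $L$ refines the first two forms and drops the first form from the window. It replaces $z_1$ by $z_1-z_2$.
\item Move $R_s$ refines the forms $s,\dots,k$ and drops the last form. It simultaneously replaces $z_r$ by $z_r-z_{r-1}$ for all $r>s$.
\end{itemize}
Use $L$ and $R_1$ to reach $z_1=z_2=1$. Then use $R_2$ until $z_3=1$, then $R_3$ until $z_4=1$, and so on.

All entries stay positive, by induction on $r\ge2$. Before the moves $R_r$ begin, $z_{r+1}$ is changed only by moves which also lower $z_r$. In terms of the initial values, there are fewer than $z_r$ such moves, and each subtracts at most $z_r$ from $z_{r+1}>z_r^2$.

We arrive at $(1,\dots,1)$, and one more move $R_1$ gives $(1,0,\dots,0)$.
\end{proof}

It remains to choose the forms $\rho_j$. The next lemma is where the full primes enter.

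\begin{Lemma}\label{lem:arith}
Let $U$ be a nonempty open cone of forms which are positive at all $x_l$. There is a basis $\gamma_1,\dots,\gamma_k$ of the integer forms with $\gamma_1\in U$ such that, for each $l$, only full primes divide $\gcd(\gamma_1(x_l),\dots,\gamma_{k-1}(x_l))$.
\end{Lemma}

\begin{proof}
Call a point of $\PP^{k-1}(\FF_p)$ free if no $x_l$ represents it. By Lemma \ref{lem:approx}(b) there is a primitive $\gamma_1\in U$ which vanishes at a free point for each prime $p\le n$ that is not full. It also vanishes at a free point for each $p>n$, since $k\ge3$ and so a hyperplane has at least $p+1$ points.

The lattice $\ker\gamma_1$ has rank at least $2$. It therefore contains a primitive vector $v$ which represents a free point for each of the finitely many non-full primes dividing $\prod_l\gamma_1(x_l)$. Extend $\gamma_1$ to a basis $\gamma_1,\dots,\gamma_{k-1}$ of the integer forms vanishing at $v$, and then to a basis of all integer forms. If $p$ divides $\gamma_1(x_l),\dots,\gamma_{k-1}(x_l)$, then $x_l$ and $v$ represent the same point modulo $p$. Hence $p$ is full.
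\end{proof}

We now assemble the construction.

\smallskip
\noindent\emph{Step 1: the constants.}
Choose $\delta_k>0$ so small that any forms within an angle $\delta_k$ of $\alpha^1_0,\dots,\alpha^k_0$, respectively, are independent. Choose $\delta_{k-1}\ge\dots\ge\delta_1$ below $\delta_k$ such that Lemma \ref{lem:lift} holds at level $j$ with $(\delta,\delta')=(\delta_j,\delta_{j+1})$. We take $\delta_1$ small enough that the forms within an angle $\delta_1$ of $\alpha^1_0$ make up a convex cone $U$ of forms positive at all $x_l$.

Take $\gamma_1,\dots,\gamma_k$ from Lemma \ref{lem:arith}, and put
\[ d=\max_l\gcd(\gamma_1(x_l),\gamma_2(x_l)),\qquad B_{k-1}=2,\qquad B_j=k(B_{j+1}+d)^2\quad(2\le j\le k-2). \]
Let $\sigma=\gamma_2+m\gamma_1$ and $\rho_1=\gamma_1+m'\sigma$. Choosing first $m$ and then $m'$ large, we get $\sigma,\rho_1\in U$ and
\[ \sigma(x_l)\ge B_2,\qquad \rho_1(x_l)\ge(k+1)\,\sigma(x_l)^2\qquad\text{for all }l. \]
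Then $(\rho_1,-\sigma,\gamma_3,\dots,\gamma_k)$ is a basis, and its first two members generate the same group as $\gamma_1,\gamma_2$. Put $Q=\prod_l\rho_1(x_l)$.

\smallskip
\noindent\emph{Step 2: the levels below $k$.}
The constant sequence $\rho_1,\dots,\rho_1$ of length $2n+1$ is a $\delta_1$-accurate scheme of level $1$. We apply Lemma \ref{lem:lift} for $j=1,\dots,k-2$. Each time, Lemma \ref{lem:approx}(a) moves the $(j+1)$-th member of the current basis to a sufficiently long form $\rho_{j+1}$ within an angle $\delta_j$ of $\alpha^{j+1}_0$. This fixes $\rho_1,\dots,\rho_j$ and does not change the basis modulo $Q$.

Since $\rho_1(x_l)$ divides $Q$, the relevant greatest common divisors do not change either. So $d_l\le d$ at all levels $j\ge2$, and at level $k-1$ only full primes divide $d_l$.

We choose the $b_l$ so that all profiles at level $j$, for $2\le j\le k-1$, satisfy
\begin{equation}\label{eq:steep}
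z_1\ge B_j,\qquad z_{r+1}\ge(k+2-j)\,z_r^2\quad(1\le r<j).
\end{equation}
In passing to level $2$ take $b_l=\sigma(x_l)$, which is allowed because $\rho_2\equiv-\sigma\pmod Q$. The profile is $(\sigma(x_l),\rho_1(x_l)-\sigma(x_l))$, and \eqref{eq:steep} holds.

Suppose that \eqref{eq:steep} holds at level $j\ge2$. For any $0<b_l<z_1$ and $r\ge2$, formula \eqref{eq:profile} gives $\zeta_r<z_{r-1}$ and hence
\begin{equation}\label{eq:steep2}
\zeta_{r+1}>z_r-z_{r-1}\ge(k+1-j)\,z_{r-1}^2>(k+1-j)\,\zeta_r^2 .
\end{equation}
If $j\le k-2$, choose $b_l$ in its residue class with $B_{j+1}\le b_l<B_{j+1}+d$. Then $z_1\ge kb_l^2$, so $\zeta_2\ge(k-1)\zeta_1^2$. Thus \eqref{eq:steep} holds at level $j+1$.

\smallskip
\noindent\emph{Step 3: the last level.}
Nothing so far depends on $\lambda$. The forms $\rho_1,\dots,\rho_{k-1}$ are part of a basis. If $v$ generates their common kernel, then $\det(\rho_1,\dots,\rho_{k-1},\rho)=\pm\rho(v)$ for all $\rho$. By the choice of $\delta_k$ we may assume $\alpha^k_0(v)>0$.

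For every $\lambda$ there is an integer form $\rho_k$ with $\rho_k(v)=\lambda$ at bounded distance from $\lambda\alpha^k_0/\alpha^k_0(v)$. For $\lambda$ beyond some $\lambda_0$, it is long enough and close enough in direction to $\alpha^k_0$ for Lemma \ref{lem:lift}.

Assume now that no full prime divides $\lambda$. A common prime divisor of $d_l$ and $\rho_k(x_l)$ would be full. It would also divide the determinant $\pm\lambda$, as $x_l$ is primitive. So $\rho_k(x_l)$ is a unit modulo $d_l$. Since $d_l\mid z_1$ and $z_1\ge2$, we can choose $0<b_l<z_1$ in the required class and coprime to $z_1$. We obtain a scheme of level $k$ with $\gcd(\zeta_1,\zeta_2)=1$. By \eqref{eq:steep2}, Lemma \ref{lem:euclid} applies to each $H_l$.

\smallskip
\noindent\emph{Step 4: the frieze.}
Mark the $n$ windows produced by Lemma \ref{lem:euclid}. They are separated by the segments $G_l$, so Lemma \ref{lem:complete} applies. Theorem \ref{thm:net}(b) now gives a Conway-Coxeter frieze. At the first position of the $l$-th window its vector is
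\[ (-1)^{k-1}\bigl(\rho_k(x_l),\dots,\rho_1(x_l)\bigr)^{T}. \]
The maximal minors of these $n$ vectors are $\pm\lambda c_I$, and they are positive. Hence $\lambda\cC$ is a subpolygon, and Theorem \ref{thm:main} is proved. \qed

\section{The exceptions}\label{sec:exc}

\subsection{Small labels in unitary friezes}

Let $\cE$ be a unitary frieze, with value $1$ on the cluster $\mathbf t$. We regard Pl\"ucker coordinates as elements of $R=\ZZ[\mathbf t^{\pm1}]$. For $f\in R$ let $\cL(f)$ be the rational span of the differences of the exponent vectors of $f$. If $p_I$ has value $c$ in $\cE$, then it has at most $c$ terms, so $\dim\cL(p_I)\le c-1$.

\begin{Lemma}\label{lem:support}
Let $f_1,\dots,f_r$ be Pl\"ucker coordinates. At most $\dim\sum_i\cL(f_i)$ members of $\mathbf t$ are incompatible with at least one $f_i$.
\end{Lemma}

\begin{proof}
Let $t\in\mathbf t$ be incompatible with $f_i$. By Theorem \ref{thm:CL}(b) the lowest power of $t$ in $f_i$ is negative. Since $f_i$ is also Laurent in the cluster mutated at $t$, the coefficient of this power is divisible by the exchange binomial of $t$. Newton polytopes add under multiplication, so the column of $t$ in the exchange matrix lies in $\cL(f_i)$. These columns are linearly independent.
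\end{proof}

\begin{Proposition}\label{prop:small}
Let $p$ be a prime. Let $S$ be a set of $k+1$ or $k-1$ vertices of a unitary frieze whose columns, in the reduced representation, do not have maximal rank modulo $p$. Then at most $2p-2$ of the $k$-sets contained in $S$, respectively containing $S$, have label $p$.
\end{Proposition}

\begin{proof}
Let $f_1,\dots,f_r$ be the Pl\"ucker coordinates in question, and assume $r\ge2$. They are pairwise weakly separated, hence compatible, and none lies in $\mathbf t$.

We first note that $f_1$ and $f_2$ are coprime in the factorial ring $R$. The ring $R\otimes\mathbb C$ is a localization of the factorial coordinate ring of the Grassmannian, in which they are non-associated primes. A common integer factor would force $f_1$ to be $p$ times a monomial. Then $f_1$ would be compatible with all of $\mathbf t$ by Lemma \ref{lem:support}, which contradicts Theorem \ref{thm:CL}(c).

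A frozen minor is a unit of $R$, so there is a matrix over $R$ whose maximal minors are the $p_I$. Let $\mathfrak b$ be the ideal of maximal minors of its columns in $S$. It contains all $f_i$. By hypothesis it lies in the kernel $\mathfrak m$ of the map $R\to\FF_p$, $\mathbf t\mapsto1$. Let $\mathfrak a\subseteq\mathfrak m$ be a minimal prime of $\mathfrak b$. By the height bound for determinantal ideals \cite{EN}, $\mathfrak a$ has height at most $2$. As $f_1,f_2$ are coprime, $\mathfrak a$ is a minimal prime of $(f_1,f_2)$.

Grade $R$ by any integer linear function of the exponents which vanishes on $\cL(f_1)+\cL(f_2)$. Then $f_1$ and $f_2$ are homogeneous, and hence so is $\mathfrak a$. Each nonzero homogeneous component of $f_i$ therefore lies in $\mathfrak m$, and its value at $\mathbf t=1$ is a positive multiple of $p$. These values add up to $p$, so $f_i$ is homogeneous. This shows that $\cL(f_i)\subseteq\cL(f_1)+\cL(f_2)$ for all $i$.

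By Lemma \ref{lem:support} we can remove at most $2p-2$ members of $\mathbf t$ and add $f_1,\dots,f_r$ to get a compatible set. Such a set is no larger than a cluster, so $r\le2p-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exc}{\rm(a)} and {\rm(b)}]
(a) Start with $e_1,\dots,e_k,\sum_i(-1)^{k-i}e_i$, whose maximal minors are all $1$. By Lemma \ref{lem:approx}, append primitive vectors congruent to $e_1$ modulo $2$ until there are $n$ vectors, keeping all minors positive. Multiply the minors by $2$. Conditions (1) and (2) hold because $r_2=k+1<2^k-1$. The first $k+1$ vertices carry $k+1>2$ labels equal to $2$, which Proposition \ref{prop:small} excludes.

(b) Take a polygon with $k+2p-2$ vertices, and let $S$ be the set of the last $k-1$ of them. The $2p-1$ sets $S\cup\{i\}$ lie in a triangulation. Take the reduced representation of its Conway-Coxeter frieze, and let $v$ be the sum of two of the columns in $S$. No column represents the same point as $v$ modulo $p$. Append primitive vectors representing all other points of $\PP^{k-1}(\FF_p)$, keeping the minors positive, and multiply the minors by $p$. Conditions (1) and (2) hold.

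Suppose that the result is a subpolygon of a unitary frieze. In Lemma \ref{lem:nec} the kernel of $h$ modulo $p$ must be spanned by $v$. So the columns in $S$ become dependent modulo $p$. But $2p-1$ sets containing $S$ have label $p$, contradicting Proposition \ref{prop:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $\cC$ be a subpolygon of the frieze of a triangulation $\cT$. For $I\in\mathcal D$ let $J_I$ be the set of members of $\cT$ incompatible with $p_I$. Lemma \ref{lem:support} gives $|J_I|\le c_I-1$. If $I\notin\cT$, then by Theorem \ref{thm:CL}(c) we reach $p_I$ by mutating only at the positions $J_I$. So $p_I$ is a Laurent polynomial in the members of $J_I$ and their neighbours in the quiver.

A member of $\cT$ lies in at most $k$ white cells. It thus has at most $2k$ neighbours, each involving one further vertex. Let $S$ consist of the vertices of $\cC$ and those occurring in the members of the $J_I$ or their neighbours. Then $|S|\le n+3k\sum_I(c_I-1)$.

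Extend the members of $\cT$ contained in $S$ to a triangulation of $S$. The Laurent formulas above involve only columns in $S$, so the frieze of this triangulation has label $c_I$ for each $I\in\mathcal D$. Since $\mathcal D$ is a cluster for the $n$-gon, this frieze restricts to $\cC$.
\end{proof}

\subsection{Exceptions on a fixed polygon}

Here the obstruction is archimedean. We force the surrounding frieze to stay close to a polygonal curve with irrational sides.

\begin{proof}[Proof of Theorem \ref{thm:exc}{\rm(c)}]
Let $m=4k^2$. Choose $y_1,\dots,y_m\in\RR^k$ with positive maximal minors, read cyclically, such that no plane $P_i=\langle y_i,y_{i+1}\rangle$ meets a rational subspace of codimension $2$ nontrivially. This excludes only countably many proper subvarieties. The sequence
\[ y_1,\ y_1+y_2,\ y_2,\ \dots,\ y_m,\ y_m+y_{m+1} \]
has nonnegative maximal minors, so it is a limit of sequences with positive ones \cite{Po}.

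By Lemma \ref{lem:approx}(b) we can approximate its directions arbitrarily well by primitive vectors $x_1,\dots,x_{2m}$ with positive minors, each congruent to a standard basis vector modulo $\lambda$. We also require $x_{k+i}\equiv e_i$ modulo $\lambda\det(x_1,\dots,x_k)$ for $1\le i\le k$, so that the vectors generate $\ZZ^k$. Multiplying their minors by $\lambda$ gives a frieze with coefficients of content $\lambda$ which satisfies (1) and (2). We call the vertices approximating the $y_i$ the \emph{corners}.

Suppose that, along a convergent sequence of approximations, each of these is a subpolygon of a Conway-Coxeter frieze, with triangulation $\cT$. Apply $\lambda h^{-1}$ to the reduced representation of that frieze, with $h$ as in Lemma \ref{lem:nec}. We get integer vectors $u_t$, including the $\lambda x_i$, whose minors are positive and equal $\lambda^{k-1}$ on $\cT$.

\smallskip
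\noindent\emph{Claim 1: the directions of the $u_t$ approach $\bigcup_iP_i$ uniformly.}
Let $u$ be a limit of unit vectors $u_t/|u_t|$ placed between $y_i$ and $y_i+y_{i+1}$. The other case is symmetric. For any $k-3$ of the vectors $y_{i+2},\dots,y_{i+k-1}$, forming a list $Y$, both $\det(y_i,u,y_{i+1},Y)$ and $\det(u,y_i+y_{i+1},y_{i+1},Y)$ are nonnegative. They are negatives of each other, so they vanish. Hence $u\in P_i$.

\smallskip
\noindent\emph{Claim 2: eventually, for each $I\in\cT$, at most one gap between successive elements of $I$ contains $k$ or more corners.}
Otherwise $I$ splits into nonempty parts $A,B$ such that $A,F,B,F'$ follow each other cyclically, where $F$ and $F'$ each consist of $k$ consecutive corners. Rescale the vectors in $F$ and $F'$ to unit length. For $F_0\subseteq F$ and $F_0'\subseteq F'$ with $|F_0|=|B|$ and $|F_0'|=|A|$ we have
\[ \det(A,B)\det(F_0,F_0')\ \ge\ \det(A,F_0)\det(B,F_0'). \]
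After normalizing $(A,F_0)$ to the identity, this is the Hadamard--Fischer inequality for totally positive matrices \cite{Pi}: the determinant is at most the product of two complementary principal minors.

Since $F$ and $F'$ converge to bases, suitable $F_0,F_0'$ give
\[ \lambda^{k-1}=\det(A,B)\ge c\,\Bigl|\bigwedge A\Bigr|\,\Bigl|\bigwedge B\Bigr| \]
with a fixed $c>0$. Both wedge products are nonzero and integral, so both are bounded. The smaller of $A,B$ has at most $k-2$ elements. It therefore spans one of finitely many rational subspaces of codimension at least $2$. For close approximations this contradicts Claim 1 and the choice of the $P_i$.

\smallskip
Now place the vertices at points $\pi_t$ of the unit circle, with the corners equally spaced. By Claim 2, each $I\in\cT$ lies in an arc containing at most $(k-1)^2+k$ corners. Such an arc is shorter than a quarter of the circle. The members of a white cell have a common vertex. The vertices occurring in a black cell are covered by two members with a common vertex. So all vertices occurring in a cell lie in an open half circle, and no cell of the tiling in Theorem \ref{thm:OPS} contains the origin.

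The vertices of two successive cyclic intervals also lie in an open half circle. So the boundary of the tiling is linearly homotopic, away from the origin, to the convex polygon $\pi_1,\pi_2,\dots$. It thus encloses the origin, a contradiction.
\end{proof}

\section{Rank two and a worked example}\label{sec:two}

Let $k=2$ and $n\ge3$. An \emph{extension} of $\cC$ is a triangulated polygon, up to rotation, with vertices marked $1,\dots,n$ in cyclic order, whose frieze restricts to $\cC$. It is \emph{minimal} if no smaller polygon made of its triangles contains all marked vertices. Cuntz and Holm \cite{CH} observe that extensions need not be unique. They can be counted as follows.

\begin{Theorem}\label{thm:count}
Let $\cC$ have rank $2$ and content $\eps$, and satisfy {\rm(1)}. Every extension of $\cC$ contains exactly one minimal extension, and the number of minimal extensions is
\[ \eps\prod_{p\mid\eps}\frac{p+1-r_p}{p}. \]
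\end{Theorem}

This number is positive exactly when (2) holds, which recovers the theorem of \cite{CH}.

\begin{proof}
Conway-Coxeter friezes correspond to finite polygons in the Farey tessellation of a lattice, the labels being determinants of primitive vectors \cite{MOT}. By Lemma \ref{lem:nec}, extensions of $\cC$ therefore correspond bijectively to pairs $(M,\Pi)$. Here $M=h^{-1}\ZZ^2$ is a lattice containing $\ZZ^2$ with index $\eps$ in which all $x_i$ are primitive, and $\Pi$ is a Farey polygon of $M$ having the $x_i$ among its vertices.

Fix $M$. Such polygons exist, and each is hyperbolically convex. So each contains all Farey triangles which meet the interior of the ideal polygon $x_1,\dots,x_n$. The union of these triangles is itself a Farey polygon with the $x_i$ among its vertices. It is thus the unique minimal one, and it remains to count the lattices $M$.

Since $x_1$ is primitive in $M$, the group $M/\ZZ^2$ is cyclic. Hence $M=\ZZ^2+\ZZ v/\eps$ for a unique point $v\in\PP^1(\ZZ/\eps\ZZ)$. The vector $x_i$ is primitive in $M$ if and only if it differs from $v$ in $\PP^1(\FF_p)$ for each $p\mid\eps$. This leaves $p^{\nu_p(\eps)-1}(p+1-r_p)$ choices at each prime.
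\end{proof}

\begin{Example}
The square treated in \cite[Section 5]{CH} has sides $2,4,2,12$ and diagonals $26,2$. Its content is $2$, and its reduced representation is
\[ (1,0),\quad(0,1),\quad(-2,13),\quad(-1,6). \]
Modulo $2$ only the point $(1,1)$ is missing. So $r_2=2$, and there is exactly one minimal extension. The map $h(a,b)=(a+b,2b)$ has determinant $2$ and kills $(1,1)$ modulo $2$. It sends the four vectors to the bold vertices of the Farey polygon
\[ \mathbf{(1,0)},\ (1,1),\ \mathbf{(1,2)},\ (3,7),\ \mathbf{(11,26)},\ (8,19),\ \mathbf{(5,12)},\ (2,5),\ (1,3),\ (0,1). \]
The two ears of this decagon are at $(1,0)$ and $(11,26)$, so it is minimal. Every Conway-Coxeter frieze containing the square is therefore obtained from this decagon by attaching triangles.
\end{Example}

\end{document}
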